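# Subspaces of differentiability of measures: a complete description

Claude

*Autonomous unpublished manuscript*

**Abstract.** The directions along which a probability measure $\mu$ on a linear space is differentiable form Banach spaces, $D(\mu)$ in the sense of Fomin and $D_C(\mu)$ in the sense of Skorokhod. We determine which spaces occur. Up to isometry, the spaces $D(\mu)$ are exactly the closed subspaces of $L^1[0,1]$, and the spaces $D_C(\mu)$ are exactly the duals of quotients of $C[0,1]$. Each is realised by a measure equivalent to any given infinite-dimensional Gaussian measure, and the joint law of the logarithmic derivatives can be prescribed. We also characterise the pairs $(D(\mu),D_C(\mu))$ as subsets of a Hilbert space. One such pair is $(W^{1,1},BV)$.

**Keywords.** Differentiable measures • Gaussian measures • logarithmic derivative • martingales • subspaces of $L^1$

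**2020 Mathematics Subject Classification.** 28C20 • 46G12 • 60B11 • 46B04 • 60G42

## 1 Introduction

In infinite dimensions, the smoothness of a probability measure $\mu$ cannot be read off from a Lebesgue density. One asks instead along which vectors $h$ the shifted measures $\mu_{th}$ depend smoothly on $t$. Differentiability in total variation defines the Fomin subspace $D(\mu)$, and Lipschitz dependence defines the Skorokhod subspace $D_C(\mu)$. These are the directions in which one may integrate by parts. For a Gaussian measure both equal the Cameron–Martin space.

Bogachev showed in the 1980s that $D_C(\mu)$ is always a dual Banach space, and that $D(\mu)$ is a closed subspace of it which embeds isometrically in $L^1(\mu)$. This leaves open the converse problem: *which spaces are subspaces of differentiability?* For instance, can $D(\mu)$ be $L^1[0,1]$, and can $D_C(\mu)$ be non-separable?

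Our first main result, Theorem 4.4, solves this problem up to isometry. It has the following consequences (Corollaries 4.6 and 4.7).

(a) A Banach space is isometric to some $D(\mu)$ if and only if it is isometric to a closed subspace of $L^1[0,1]$.

(b) A Banach space is isometric to some $D_C(\mu)$ if and only if it is isometric to the dual of a quotient of $C[0,1]$.

(c) Every separable closed space of centred integrable random variables is, in law, the space of all logarithmic derivatives of some $\mu$.

In each case $\mu$ may be taken equivalent to a given infinite-dimensional Gaussian measure. Our second main result, Theorem 4.5, describes which pairs of linear subspaces of a Hilbert space equal $(D(\mu),D_C(\mu))$ for some $\mu$.

The main difficulty is to build one universal example. We add coordinates one at a time. The conditional density of each new coordinate carries a small but fast oscillation, which barely changes the measure and changes its logarithmic gradient by a prescribed amount. We encode this gradient as a random probability density on a compact space $K$. These densities form a martingale, which we steer towards a random Dirac mass $\delta_S$. In the limit, the logarithmic derivative along the direction labelled by a centred function $f$ on $K$ is exactly $f(S)$. A second oscillation then removes all unwanted directions.

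Section 2 reviews earlier work and Section 3 fixes notation. Section 4 contains the main results and their applications, and Section 5 lists some remaining questions. The classical theorems that we quote are stated in Appendix A. The universal example is constructed in Appendix B.

## 2 Overview of related work

The basic theory of differentiable measures is due to Averbukh, Smolyanov and Fomin (1971). The Banach space structure of $D(\mu)$ and $D_C(\mu)$ was developed by Bogachev (1985, 1988); see Bogachev and Smolyanov (1990), Bogachev (2010, Chapter 5) and Bogachev (2020). The necessary conditions in our theorems are essentially contained in these works, and we reprove them in the form that we need. Our contribution is their sufficiency.

The best understood non-Gaussian examples are product measures. Their study goes back to Kakutani (1948) and Shepp (1965), and their differentiability was analysed by Bogachev, by Yamasaki and Hora (1987) and by Khafizov (1990). They yield sequence spaces of Orlicz type, among them $\ell^p$ for $1\le p\le2$. At the other extreme, Ambrosio, Gennaioli, Savaré and Shaposhnikov (2026) recently found a non-degenerate log-concave measure that is singular to all its non-zero shifts, so that $D_C(\mu)=\{0\}$. We know of no earlier description of the spaces that occur for general measures.

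In finite dimensions, Cordero-Erausquin and Klartag (2015) proved that every centred, integrable, non-degenerate law is the law of the logarithmic gradient of a log-concave density. Statement (c) is an infinite-dimensional counterpart without log-concavity, and our proof does not use their theorem. Changing a gradient by small fast oscillations is the mechanism of Alberti's (1991) Lusin-type theorem and of convex integration (e.g. Müller and Šverák, 2003). The martingale that we use is of Wright–Fisher type.

## 3 Preliminaries and notation

Throughout, $X$ and $Y$ are real separable Fréchet spaces, and $\mathcal P(X)$ is the set of Borel probability measures on $X$. We write $\|\cdot\|$ for the total variation norm, $\sim$ for equivalence of measures, and $\mu_h(A):=\mu(A-h)$. The standard normal law is $\gamma_1$, and $\gamma_\infty$ is its countable power on $\mathbb R^{\mathbb N}$. A *measurable linear functional* is a Borel linear function on a Borel linear subspace of full measure.

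**Definition 3.1.** For $\mu\in\mathcal P(X)$ and $h\in X$, set
$$\|h\|_\mu:=\sup_{t\ne0}\frac{\|\mu_{th}-\mu\|}{|t|},\qquad D_C(\mu):=\{h\mid \|h\|_\mu<\infty\}.$$
Let $D(\mu)\subseteq D_C(\mu)$ be the set of $h$ for which $(\mu_{-th}-\mu)/t$ converges in total variation as $t\to0$. The limit vanishes on $\mu$-null sets, so it has a density $\beta_h\in L^1(\mu)$, the **logarithmic derivative** of $\mu$ along $h$.

These agree with the usual definitions (Bogachev, 2010, Chapter 3).

**Lemma 3.2.** *Let $\mu\in\mathcal P(X)$, let $X_0$ be a Borel linear subspace of full measure, and let $\Lambda\colon X_0\to Y$ be Borel and linear.*

(a) *$D_C(\mu)\subseteq X_0$, and $\Lambda$ maps $D_C(\mu)$ into $D_C(\Lambda_\#\mu)$ and $D(\mu)$ into $D(\Lambda_\#\mu)$.*

(b) *If $\Lambda$ is injective, then both maps are surjective isometries, and $\beta_{\Lambda h}\circ\Lambda=\beta_h$.*

(c) *If $Y=\mathbb R$, then $|\Lambda h|\,\bigl|\int e^{i\Lambda}\,d\mu\bigr|\le\|h\|_\mu$ for $h\in D_C(\mu)$.*

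**Proof.** If $h\notin X_0$, then $\mu_{th}\perp\mu$ for all $t\neq0$. Push-forwards do not increase total variation, so (a) follows. An injective $\Lambda$ is a Borel isomorphism onto a Borel subspace by the Lusin–Souslin theorem, and (b) follows by applying (a) to the inverse as well. For (c), divide $|e^{it\Lambda h}-1|\,|\int e^{i\Lambda}d\mu|\le|t|\,\|h\|_\mu$ by $|t|$ and let $t\to0$. ∎

Every $X$ has a continuous linear injection into $\mathbb R^{\mathbb N}$, so general questions reduce to that space. Let $\mathcal F$ be the algebra of $C^1$ functions of finitely many coordinates that have bounded gradient and extend continuously to $Q:=[-\infty,\infty]^{\mathbb N}$. It is invariant under translations and dense in $C(Q)$.

**Lemma 3.3.** *Let $\mu\in\mathcal P(\mathbb R^{\mathbb N})$ and $h\in\mathbb R^{\mathbb N}$.*

(a) *$\|h\|_\mu=\sup\{\int\partial_h\varphi\,d\mu\mid\varphi\in\mathcal F,\ |\varphi|\le1\}$.*

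(b) *$h\in D(\mu)$ if and only if some $\beta\in L^1(\mu)$ satisfies $\int\partial_h\varphi\,d\mu=-\int\varphi\beta\,d\mu$ for all $\varphi\in\mathcal F$. In that case $\beta=\beta_h$.*

**Proof.** Part (a) and the necessity in (b) follow from
$$\int\varphi\,d(\mu_{th}-\mu)=\int_0^t\!\int\partial_h\varphi(x+sh)\,\mu(dx)\,ds .$$
If $\beta$ exists, then $\|h\|_\mu<\infty$, and this identity gives $\mu_{th}-\mu=-\int_0^t(\beta\mu)_{sh}\,ds$. For $\varphi\in\mathcal F$ the map $s\mapsto(\varphi\mu)_{sh}$ is Lipschitz in total variation. Approximating $\beta$ in $L^1(\mu)$ shows that $s\mapsto(\beta\mu)_{sh}$ is continuous, so the difference quotients converge to $\beta\mu$. ∎

In particular, $D(\mu)$ is a linear subspace, on which $\|h\|_\mu=\|\beta_h\|_{L^1(\mu)}$.

For a compact metric space $K$, let $M(K)=C(K)^*$ and $M_0(K):=\{\sigma\in M(K)\mid\sigma(K)=0\}$. We write $\sigma(\varphi):=\int\varphi\,d\sigma$. For $P\in\mathcal P(K)$, we identify $f\in L^1(P)$ with $fP\in M(K)$.

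**Definition 3.4.** An **admissible triple** $(K,P,Z)$ consists of a compact metric space $K$, a measure $P\in\mathcal P(K)$ of full support, and a weak\*-closed linear subspace $Z\subseteq M_0(K)$.

**Remark 3.5.** In our constructions we may assume that $K$ is totally disconnected. Take $\pi\colon\Delta\to K$ and $(\kappa_s)$ from Theorem A.3, and set $L\sigma:=\int\kappa_s\,\sigma(ds)$. Since $\pi_\#L\sigma=\sigma$, the map $L$ is a weak\*-continuous isometry. Thus $LZ$ is weak\*-closed, by the Krein–Šmulian theorem. Moreover, $L(fP)=(f\circ\pi)LP$, and $L\sigma\ll LP$ implies $\sigma\ll P$. Every $\kappa_s$ is carried by $K':=\operatorname{supp}LP$, because $s\mapsto\kappa_s$ is continuous and $P$ has full support. Hence $(K',LP,LZ)$ can replace $(K,P,Z)$.

## 4 Structure and realisation of subspaces of differentiability

We begin with the known necessary conditions.

**Proposition 4.1.** *For every $\mu\in\mathcal P(X)$ there are an admissible triple $(K,P,Z)$ and a linear isometry $T$ of $Z$ onto $D_C(\mu)$ such that $T(Z\cap L^1(P))=D(\mu)$, and $\beta_{Tf}$ has the same law as $f$. If $X$ is a Hilbert space, then $T\colon Z\to X$ is weak\*-to-weak continuous, and $T(Z)$ lies in the range of a Hilbert–Schmidt operator.*

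**Proof.** By Lemma 3.2(b) we may work in $\mathbb R^{\mathbb N}$, using orthonormal coordinates in the Hilbert case. Let $P$ be $\mu$, viewed as a measure on $Q$, and let $K$ be its support.

For $h\in D_C(\mu)$, Lemma 3.3 gives $\sigma_h\in M_0(Q)$ with $\sigma_h(\varphi)=-\int\partial_h\varphi\,d\mu$ on $\mathcal F$ and $\|\sigma_h\|=\|h\|_\mu$. It annihilates the functions in $\mathcal F$ that vanish near $K$, so it is carried by $K$. By Lemma 3.3(b), $h\in D(\mu)$ if and only if $\sigma_h\ll P$, and then $\sigma_h=\beta_hP$.

The unit ball $B$ of $D_C(\mu)$ is closed in $\mathbb R^{\mathbb N}$ by Lemma 3.3(a). Each coordinate is bounded on $B$, by Lemma 3.2(c) applied to a small multiple of that coordinate. So $B$ is compact, and the injective map $h\mapsto\sigma_h$ is weak\* continuous on $B$. By the Krein–Šmulian theorem, $Z:=\{\sigma_h\mid h\in D_C(\mu)\}$ is weak\*-closed, and each coordinate of the inverse map $T$ is weak\* continuous.

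In the Hilbert case, choose $R$ with $\mu(|x|>R)\le1/8$, and put $C:=2\int_{|x|\le R}x\otimes x\,d\mu$. This operator has finite trace, and $\int\cos\langle x,\xi\rangle\,d\mu\ge1/2$ whenever $\langle C\xi,\xi\rangle\le1$. Lemma 3.2(c) gives $|\langle h,\xi\rangle|\le2\|h\|_\mu|C^{1/2}\xi|$ for all $\xi$. Hence $T$ is bounded and has range in $\operatorname{ran}C^{1/2}$. Being bounded with weak\* continuous coordinates, it is weak\*-to-weak continuous. ∎

### 4.1 Realisation up to isometry

The next proposition provides the universal example.

**Proposition 4.2.** *Let $(K,P,Z)$ be admissible with $K$ totally disconnected, and let $(\chi_i)$ be a sequence in $C(K)$. There exist a probability measure $\nu\sim\gamma_\infty$, functions $g_m\in C(K)$, a Borel map $S\colon\mathbb R^{\mathbb N}\to K$ with $S_\#\nu=P$, and measurable linear functionals $\ell_j,\ell_i'$ such that $J\sigma:=(\sigma(g_m))_{m\in\mathbb N}$ has the following properties.*

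(a) *$J$ maps $M_0(K)$ isometrically into $D_C(\nu)$. Moreover, $J\sigma\in D(\nu)$ if and only if $\sigma\ll P$, and then $\beta_{J\sigma}=\frac{d\sigma}{dP}\circ S$.*

(b) *$J(Z)=\{h\in D_C(\nu)\mid\ell_j(h)=0\text{ for all }j\}$.*

(c) *$\ell'_i(J\sigma)=\sigma(\chi_i)$ for all $i$ and all $\sigma\in M_0(K)$.*

**Proof.** See Appendix B.1. ∎

Linear constraints can be imposed on the directions of differentiability without affecting the directions that remain.

**Lemma 4.3.** *Let $\mu\in\mathcal P(X)$ and let $(\ell_j)_{j\in\mathbb N}$ be measurable linear functionals. There is a probability measure $\mu'\sim\mu\otimes\gamma_\infty$, with first marginal $\mu$, such that*
$$D_C(\mu')=\{(h,0)\mid h\in D_C(\mu),\ \ell_j(h)=0\text{ for all }j\}.$$
*For such $h$, we have $\|(h,0)\|_{\mu'}=\|h\|_\mu$. Also, $(h,0)\in D(\mu')$ if and only if $h\in D(\mu)$, and then $\beta_{(h,0)}(x,z)=\beta_h(x)$.*

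**Proof.** For $t,y\in\mathbb R$, define
$$r(t,y):=\sum_{n\ge1}2^{-n-2}\Bigl[\cos\bigl(4^n(t+(-1)^ny)\bigr)-e^{-16^n/2}\cos(4^nt)\Bigr].$$
Then $|r|\le1/2$ and $\int r(t,y)\,\gamma_1(dy)=0$. The function
$$\varrho(x,z):=\prod_{j\ge1}\bigl(1+2^{-j}r(\ell_j(x),z_j)\bigr)$$
is bounded away from $0$ and $\infty$, and $\int\varrho(x,z)\,\gamma_\infty(dz)=1$. Set $\mu':=\varrho\cdot(\mu\otimes\gamma_\infty)$.

The map $\lambda\mapsto\varrho\cdot(\lambda\otimes\gamma_\infty)$ is a linear isometry on the signed measures carried by the common domain of the $\ell_j$. It intertwines the shifts by $th$ and $(th,0)$ whenever all $\ell_j(h)$ vanish. This proves every assertion about such $h$.

Now let $(h,k)\in D_C(\mu')$, so that $h\in D_C(\mu)$. Fix $j$, and put $\Lambda_n(x,z):=4^n(\ell_j(x)+(-1)^nz_j)$. Expand $e^{i\Lambda_n}(1+2^{-j}r(\ell_j(x),z_j))$ into exponentials in $z_j$. The moduli of the coefficients sum to at most $2$. Exactly one term has frequency zero, and it equals $2^{-j-n-3}$. All other frequencies have modulus at least $3\cdot4^{n-1}$. Therefore
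$$\Bigl|\int e^{i\Lambda_n}\,d\mu'-2^{-j-n-3}\Bigr|\le2\exp(-9\cdot16^{n-1}/2).$$
By Lemma 3.2(c), $2^{n-j-4}|\ell_j(h)+(-1)^nk_j|\le\|(h,k)\|_{\mu'}$ for all large $n$. Letting $n\to\infty$ through even and through odd values gives $\ell_j(h)=k_j=0$. ∎

From now on, an *infinite-dimensional Gaussian measure* is one whose Cameron–Martin space has infinite dimension.

**Theorem 4.4 (Realisation of admissible triples).** *Let $(K,P,Z)$ be admissible, and let $\gamma\in\mathcal P(X)$ be an infinite-dimensional Gaussian measure. There exist a probability measure $\mu\sim\gamma$, a Borel map $S\colon X\to K$ with $S_\#\mu=P$, and a linear isometry $J$ of $Z$ onto $D_C(\mu)$ such that*
$$J(Z\cap L^1(P))=D(\mu),\qquad \beta_{Jf}=f\circ S\quad\text{for }f\in Z\cap L^1(P).$$

**Proof.** By Remark 3.5 we may take $K$ totally disconnected, composing $S$ with $\pi$ at the end. Apply Lemma 4.3 to the measure $\nu$ and the functionals $\ell_j$ of Proposition 4.2. This proves the theorem for $\gamma=\gamma_\infty\otimes\gamma_\infty$, which is $\gamma_\infty$ after relabelling the coordinates. Theorem A.2(b) and Lemma 3.2(b) transfer the result to any centred $\gamma$, and a translation gives the general case. ∎

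### 4.2 Realisation inside a Hilbert space

We now prescribe the subspaces themselves.

**Theorem 4.5 (Subspaces of differentiability in Hilbert space).** *Let $E$ and $E_C$ be linear subspaces of an infinite-dimensional separable Hilbert space $X$. The following are equivalent.*

(a) *$E=D(\mu)$ and $E_C=D_C(\mu)$ for some $\mu\in\mathcal P(X)$.*

(b) *There are an admissible triple $(K,P,Z)$ and an injective, weak\*-to-weak continuous linear map $T\colon Z\to X$ such that $E_C=T(Z)$ and $E=T(Z\cap L^1(P))$, and $E_C$ lies in the range of a Hilbert–Schmidt operator.*

*In this case $\mu$ can be chosen equivalent to a Gaussian measure.*

**Proof.** Proposition 4.1 shows that (a) implies (b). Assume (b), with $K$ totally disconnected by Remark 3.5.

Write $Z=F^*$, where $F:=C(K)/Z_\perp$ and $Z_\perp$ is the pre-annihilator of $Z$. Then $T=U^*$ for a bounded operator $U\colon X\to F$, which has dense range because $T$ is injective. Let $(e_i)$ be an orthonormal basis of $X$, and let $\chi_i\in C(K)$ represent $Ue_i$. Apply Proposition 4.2. By its part (c), $\ell_i'(J\sigma)=\langle T\sigma,e_i\rangle$ for $\sigma\in Z$.

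**Step 1: a Gaussian measure for which $J\sigma$ is a measurable linear function of $T\sigma$.** By Lemma B.1 there are $u_n\in X$ with $\|Uu_n\|\le2^{-n}$ such that, in $F$,
$$[g_m]=\sum_na_{mn}Uu_n,\qquad\sum_n|a_{mn}|<\infty .$$
Let $H_0\supseteq E_C$ be the range of a Hilbert–Schmidt operator, with its range norm. Define
$$H:=\Bigl\{h\in H_0\Bigm| |h|_H^2:=|h|_{H_0}^2+\sum_n\langle h,u_n\rangle^2<\infty\Bigr\}.$$
This separable Hilbert space contains $E_C$, and its inclusion into $X$ is Hilbert–Schmidt. By Theorem A.2(c) it is the Cameron–Martin space of a centred Gaussian measure $\gamma$, under which each $\langle x,u_n\rangle$ has variance at most $1$. Hence the series $(Ax)_m:=\sum_na_{mn}\langle x,u_n\rangle$ converge absolutely $\gamma$-a.e., and $AT\sigma=J\sigma$ for $\sigma\in Z$.

**Step 2: restriction.** By Lemma 3.2(a), Theorem A.2(a) and linearity,
$$D_C(\gamma\otimes\nu)=H\times D_C(\nu),\qquad D(\gamma\otimes\nu)=H\times D(\nu).$$
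Apply Lemma 4.3 to $\gamma\otimes\nu$ with the functionals $(x,w)\mapsto\ell_j(w)$ and $(x,w)\mapsto\langle x,e_i\rangle-\ell_i'(w)$. We obtain $\mu'\sim\gamma\otimes\gamma_\infty\otimes\gamma_\infty$ with
$$D_C(\mu')=\{(T\sigma,J\sigma,0)\mid\sigma\in Z\}.$$
Such a vector lies in $D(\mu')$ exactly when $\sigma\ll P$.

**Step 3: return to $X$.** Let $\lambda_i$ be the covariance eigenvalues of $\gamma$. Choose positive $c_i\to0$ with $\sum_i\lambda_i/c_i^2<\infty$, and let $C$ be diagonal in the eigenbasis with entries $c_i$. Then $C$ is compact and injective, and $\gamma(\operatorname{ran}C)=1$. Theorem A.4 gives a unitary $V$ with $\operatorname{ran}C\cap\operatorname{ran}VC=\{0\}$.

List the coordinates of $(w-Ax,z)$ as $v_1,v_2,\dots$. By the Borel–Cantelli lemma there are $t_k>0$ with $\sum_kt_k^2v_k^2<\infty$ $\mu'$-a.e. Set
$$\Lambda(x,w,z):=x+VC\sum_kt_kv_ke_k$$
on the Borel linear subspace where $x\in\operatorname{ran}C$, the series defining $Ax$ converge absolutely, and $\sum_kt_k^2v_k^2<\infty$. This subspace has full measure.

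If $\Lambda(x,w,z)=0$, then $x=0$ and $v=0$, and so $w=z=0$. Thus $\Lambda$ is injective. Also $\Lambda(T\sigma,J\sigma,0)=T\sigma$. By Lemma 3.2(b), $\mu:=\Lambda_\#\mu'$ satisfies (a). It is equivalent to the Gaussian measure $\Lambda_\#(\gamma\otimes\gamma_\infty\otimes\gamma_\infty)$. ∎

### 4.3 Application to logarithmic derivatives and isometric types

In this subsection $\gamma$ is an arbitrary infinite-dimensional Gaussian measure.

**Corollary 4.6 (Prescribed logarithmic derivatives).** *Let $E$ be a separable closed subspace of $L^1(\Omega,\mathbb P)$ consisting of centred random variables. There are $\mu\sim\gamma$ and a linear isometry $J$ of $E$ onto $D(\mu)$ such that $(\beta_{Jf})_{f\in E}$ and $(f)_{f\in E}$ have the same finite-dimensional distributions.*

**Proof.** We may assume that the $\sigma$-algebra is generated by a sequence of events. By the Hahn–Banach theorem and separability, there are bounded random variables $\varphi_j$ with $E=\{f\mid\mathbb E[f\varphi_j]=0\text{ for all }j\}$.

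The $\varphi_j$ and the indicators of the generating events define a map from $\Omega$ to a countable product of compact intervals. Let $P$ be its law and $K$ the support of $P$. Composition with this map identifies $L^1(P)$ with $L^1(\mathbb P)$, and the $\varphi_j$ become continuous functions on $K$. Apply Theorem 4.4 with $Z:=\{\sigma\in M_0(K)\mid\sigma(\varphi_j)=0\text{ for all }j\}$. ∎

For $1\le p\le\infty$, let $D_p(\mu):=\{h\in D(\mu)\mid\beta_h\in L^p(\mu)\}$, normed by $\|\beta_h\|_{L^p(\mu)}$. Thus $D_1(\mu)=D(\mu)$.

**Corollary 4.7 (Classification up to isometry).** *As $\mu$ ranges over the probability measures on separable Fréchet spaces, or only over those equivalent to $\gamma$, the following hold up to linear isometry.*

(a) *The spaces $D(\mu)$ are exactly the closed subspaces of $L^1[0,1]$.*

(b) *The spaces $D_C(\mu)$ are exactly the duals of quotients of $C[0,1]$.*

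(c) *For $1<p<\infty$, the spaces $D_p(\mu)$ are exactly the closed subspaces of $L^p[0,1]$. The spaces $D_\infty(\mu)$ are exactly the duals of separable Banach spaces.*

**Proof.** *Necessity.* Proposition 4.1 identifies $D_p(\mu)$ with the annihilator of $Z_\perp$ in $L^p(P)$. For $p<\infty$, the separable space $L^p(P)$ embeds isometrically in $L^p[0,1]$. For $p=\infty$, the annihilator is the dual of a quotient of $L^1(P)$.

Next, $D_C(\mu)$ is the dual of $C(K)/Z_\perp$. The operator $\varphi\mapsto(s\mapsto\kappa_s(\varphi))$ from Theorem A.3 is a metric quotient map of $C(\Delta)$ onto $C(K)$. Restriction is a metric quotient map of $C[0,1]$ onto $C(\Delta)$.

*Sufficiency.* For (a), multiply the elements of the given subspace by one independent random sign and apply Corollary 4.6.

For (b), the dual of a quotient of $C[0,1]$ is a weak\*-closed subspace of $M[0,1]$. The map $\sigma\mapsto\sigma\otimes\frac12(\delta_1-\delta_{-1})$ carries it isometrically onto a weak\*-closed subspace of $M_0([0,1]\times\{\pm1\})$. Apply Theorem 4.4 with any $P$ of full support.

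For (c), let $q<\infty$ be conjugate to $p$. The given space is the annihilator in $L^p[0,1]$ of a sequence $(\psi_j)$ in the unit ball of $L^q[0,1]$. When $p=\infty$, this holds because every separable Banach space is a quotient of $L^1[0,1]$. Let $w$ be the probability density proportional to $1+\sum_j2^{-j}|\psi_j|^q$. The isometry $f\mapsto fw^{-1/p}$ onto $L^p(w\,dt)$ turns the space into the annihilator of the *bounded* functions $\psi_jw^{-1/q}$. It therefore has the form $E\cap L^p(w\,dt)$ with $E$ closed in $L^1(w\,dt)$. Multiply by an independent sign and apply Corollary 4.6. ∎

**Remark 4.8.** In particular, $D(\mu)$ can be $L^p[0,1]$ for any $1\le p\le2$. Taking $p=1$ shows that it can fail the Radon–Nikodym property and need not be isomorphic to a dual space. It can also fail the approximation property, since subspaces of $\ell^1$ can (Szankowski, 1978). The space $D_C(\mu)$ can be the non-separable space $M[0,1]$. All of this happens within the equivalence class of Wiener measure.

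### 4.4 Application to functions of bounded variation

Fomin differentiability of the prior is used in the analysis of Bayesian inverse problems (Helin and Burger, 2015), where $BV$ is the usual space of signals with jumps. Let $\mathbb T$ be the circle.

**Corollary 4.9.** *Let $s\geq0$. There is a probability measure $\mu$ on the Sobolev space $H^{-s}(\mathbb T)$ with $D_C(\mu)=BV(\mathbb T)$ and $D(\mu)=W^{1,1}(\mathbb T)$ if and only if $s>0$.*

**Proof.** Let $s>0$. Let $K$ consist of $\mathbb T$ and two isolated points $a,b$, and let $P$ be the normalised sum of Lebesgue measure, $\delta_a$ and $\delta_b$. Put $Z:=\{\sigma\in M_0(K)\mid\sigma(\mathbb T)=0\}$. Let $T\sigma$ be the primitive of $\sigma|_{\mathbb T}$ with mean $\sigma(\{a\})$. Then $T$ is a bijection onto $BV$, and it maps $Z\cap L^1(P)$ onto $W^{1,1}$.

The $k$th Fourier coefficient of $T\sigma$ is weak\* continuous in $\sigma$ and is $O(\|\sigma\|/(1+|k|))$. Hence $T$ is weak\*-to-weak continuous into $H^r$ for every $r<1/2$. If also $r>1/2-s$, then the inclusion $H^r\to H^{-s}$ is Hilbert–Schmidt, and Theorem 4.5 applies.

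Suppose that such a measure existed for $s=0$. Proposition 4.1 and the closed graph theorem would give an orthonormal basis $(v_i)$ of $L^2$ and summable $\lambda_i>0$ with $\sum_i\langle h,v_i\rangle^2/\lambda_i\le\|h\|_{BV}^2$. Average this over the translates $h$ of a discontinuous step function $f$. We get $\sum_i\langle Bv_i,v_i\rangle/\lambda_i<\infty$, where $B$ is the Fourier multiplier $|\hat f|^2$. By the Cauchy–Schwarz inequality,
$$\sum_k|\hat f(k)|=\operatorname{tr}B^{1/2}\le\sum_i\langle Bv_i,v_i\rangle^{1/2}<\infty,$$
which is impossible for a discontinuous step function. ∎

## 5 Closing remarks

We have shown that the structure in Proposition 4.1 is the only restriction on subspaces of differentiability. This holds up to isometry on every infinite-dimensional separable Fréchet space, and for the subspaces themselves in Hilbert space. Equivalence to a given Gaussian measure fixes the space of admissible shifts, but imposes no further restriction on the isometric types of $D(\mu)$ and $D_C(\mu)$.

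Our measures oscillate on all small scales, so the construction does not decide which spaces occur for log-concave measures. We do not know whether $D(\mu)$ can be $L^1[0,1]$ in that class. It would also be useful to have an analogue of Theorem 4.5 for general Banach spaces, where the Hilbert–Schmidt condition needs a replacement.

## Appendix A. Classical results

**Theorem A.1 (Kakutani, 1948).** *If $\mu_k\sim\nu_k$ are probability measures on $\mathbb R$ and $\sum_k\|\mu_k-\nu_k\|<\infty$, then $\bigotimes_k\mu_k\sim\bigotimes_k\nu_k$.*

**Theorem A.2 (see Bogachev, 1998).** *Let $\gamma\in\mathcal P(X)$ be a centred Gaussian measure with Cameron–Martin space $H$.*

(a) *$D(\gamma)=D_C(\gamma)=H$.*

(b) *(Tsirelson) If $\dim H=\infty$, then $\gamma=\Lambda_\#\gamma_\infty$ for an injective Borel linear map $\Lambda$ defined on a Borel linear subspace of full measure.*

(c) *If $X$ is a Hilbert space, then every separable Hilbert space with a Hilbert–Schmidt inclusion into $X$ is the Cameron–Martin space $H$ of such a $\gamma$. The variance of $\langle x,u\rangle$ is $\sup_{|h|_H\le1}\langle h,u\rangle^2$.*

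**Theorem A.3 (Milutin; see Pełczyński, 1968).** *Let $\Delta$ be the Cantor set and $K$ a compact metric space. There are a continuous surjection $\pi\colon\Delta\to K$ and a weak\* continuous map $K\ni s\mapsto\kappa_s\in\mathcal P(\Delta)$ with $\kappa_s(\pi^{-1}(s))=1$.*

**Theorem A.4 (von Neumann; see Fillmore and Williams, 1971).** *If a bounded operator $C$ on a separable Hilbert space has non-closed range, then $\operatorname{ran}C\cap V(\operatorname{ran}C)=\{0\}$ for some unitary $V$.*

## Appendix B. Technical supporting results

**Lemma B.1.** *Let $V$ be a dense linear subspace of a Banach space $F$. Let $y_j\in F$ and $0<b_n\le1$ for $j,n\in\mathbb N$. There are $v_n\in V$ with $\|v_n\|\le b_n$ such that each $y_j$ equals $\sum_nc_{jn}v_n$ with $\sum_n|c_{jn}|<\infty$.*

**Proof.** Enumerate $\mathbb N$ as $n(j,l)$, with $j\ge1$ and $l\ge0$. Choose $y_{j,l}\in V$ with
$$\|y_j-y_{j,l}\|\le2^{-l-2}\min(b_{n(j,l)},b_{n(j,l+1)}).$$
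Let $v_{n(j,0)}$ be a small positive multiple of $y_{j,0}$. For $l\ge1$, put $v_{n(j,l)}:=2^l(y_{j,l}-y_{j,l-1})$. The norm bounds hold, and $y_j=y_{j,0}+\sum_{l\ge1}2^{-l}v_{n(j,l)}$. ∎

### B.1 Proof of Proposition 4.2

Fix a totally disconnected compact metric space $K$ and $P\in\mathcal P(K)$ of full support.

**Notation B.2.**

- $V_0$ is the space of locally constant functions on $K$ with $P$-mean zero. The space $C_b^\infty$ consists of the smooth functions that are bounded together with each of their derivatives.

- For $R\ge1$, $\rho_R$ is the even probability density proportional to $\cosh(y/R)^{-R^2}$. Its logarithmic derivative is $-R\tanh(y/R)$. Since $\cosh(y/R)^{-R^2}\le1/\cosh y$, dominated convergence gives $\|\rho_R\,dy-\gamma_1\|\to0$ as $R\to\infty$. Fix $R_n\ge1$ such that this distance is at most $2^{-n}$ for $R=R_n$.

- A **configuration** of length $d$ consists of $g_1,\dots,g_d\in V_0$ and a positive probability density $p$ on $\mathbb R^d$ with $\nabla\log p\in C_b^\infty$. We require $\|g_m\|_\infty\le1$. Its **kernel** and its **masses** are
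$$k(x,s):=1+\sum_{m\le d}\partial_m\log p(x)\,g_m(s),\qquad M(A):=\int_Ak(x,s)\,P(ds),$$
for clopen $A\subseteq K$. We regard $M(A)$ as a random variable under $p$. Note that $M(K)=1$, and that $k\equiv1$ for the empty configuration.

- An **extension** adds a function $g_{d+1}$ and replaces $p(x)$ by $p(x)q(y\mid x)$, where
$$q(y\mid x):=\rho_R(y)\bigl(1+b(x)\sin Ny\bigr),\qquad b\in C_b^\infty,\quad|b|\le2^{-d-1},\quad N>0 .$$
Primes denote the kernel and masses of the extension.

Since $\rho_R$ is even, $q(\cdot\mid x)$ is a probability density, and an extension is again a configuration. We have
$$k'-k=\partial_y\log q\cdot g_{d+1}+\sum_{m\le d}\partial_m\log q\cdot g_m .\tag{B.1}$$
Both $\int\partial_yq\,dy$ and $\int\partial_mq\,dy$ vanish, so $\mathbb E[k'(\cdot,s)\mid x]=k(x,s)$. Thus, along successive extensions of the empty configuration, $M(A)$ is a martingale with mean $P(A)$.

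**Lemma B.3.** *Fix a configuration of length $d$, and let $g\in V_0$, $a\in C_b^\infty(\mathbb R^d)$ and $\varepsilon>0$. There is an extension with $R=R_{d+1}$ and with $g_{d+1}$ a multiple of $g$ such that, for all $x,y,s$,*
$$|k'(x,y,s)-k(x,s)-a(x)\cos(Ny)\,g(s)|\le\varepsilon,\qquad\int\cos^2(Ny)\,q(y\mid x)\,dy\ge\tfrac13 .$$

**Proof.** Take $g_{d+1}:=\theta g$ and $b:=a/(\theta N)$. By (B.1), the expression to be bounded equals
$$-\theta R\tanh(y/R)\,g+\frac{\sin Ny}{1+b\sin Ny}\Bigl(\sum_{m\le d}\partial_mb\cdot g_m-ab\cos(Ny)\,g\Bigr).$$
Choose $\theta>0$ so small that $\theta R\|g\|_\infty\le\min(1,\varepsilon/2)$. For this $\theta$, both $b$ and $\nabla b$ tend to zero uniformly as $N\to\infty$, and hence so does the second term. By parity, the integral in the statement equals $\int\cos^2(Ny)\rho_R(y)\,dy$, which tends to $1/2$. ∎

**Lemma B.4.** *Let $\Pi$ be a finite partition of $K$ into non-empty clopen sets, and let $0<\delta<1$. Suppose that a configuration satisfies $\inf k>\delta$, and that its functions $g_m$ are constant on each $I\in\Pi$. After finitely many extensions as in Lemma B.3, we obtain a configuration that has the same two properties and satisfies*
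$$\mathbb E\bigl[M(I)(1-M(I))\bigr]\le3\delta P(I)\qquad\text{for all }I\in\Pi.\tag{B.2}$$

**Proof.** Put $m_I:=M(I)-\delta P(I)$. Then $m_I=P(I)(k(x,s)-\delta)$ for $s\in I$, and $0<m_I\le1$. Let $\eta:=\delta\min_IP(I)/|\Pi|$.

Suppose that $\mathbb E[m_Im_{I'}]>\eta$ for some $I\ne I'$. Apply Lemma B.3 with
$$a:=\tfrac12m_Im_{I'},\qquad g:=\frac{\mathbf 1_I}{P(I)}-\frac{\mathbf 1_{I'}}{P(I')},\qquad\varepsilon:=\min\Bigl(\frac\eta{30},\frac{\inf k-\delta}4\Bigr).$$
Since $|a(x)g(s)|\le\frac12(k(x,s)-\delta)$ everywhere, the extension satisfies $\inf k'>\delta$. Its functions are still constant on the cells of $\Pi$. Moreover, $|M'(I)-M(I)-a\cos Ny|\le\varepsilon$, so
$$\|M'(I)-M(I)\|_{L^2}\ge\frac{\|a\|_{L^2}}{\sqrt3}-\varepsilon\ge\frac{\eta}{2\sqrt3}-\frac\eta{30}\ge\frac\eta4 .$$
Martingale increments are orthogonal to the past. Hence $\sum_{L\in\Pi}\mathbb E[M(L)^2]$ increases by at least $\eta^2/16$. This sum never exceeds $1$, because the masses are positive and add up to $1$. After finitely many repetitions we therefore have $\mathbb E[m_Im_{I'}]\le\eta$ for all $I\ne I'$.

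Finally,
$$M(I)(1-M(I))\le\delta P(I)+m_I\Bigl(\delta+\sum_{I'\ne I}m_{I'}\Bigr).$$
Take expectations, and use $\mathbb E[m_I]\le P(I)$ and $|\Pi|\eta\le\delta P(I)$. ∎

**Proof of Proposition 4.2.** Since $Z$ is weak\*-closed and $C(K)$ is separable, there are $\psi_j\in C(K)$ with
$$Z=\{\sigma\in M_0(K)\mid\sigma(\psi_j)=0\text{ for all }j\}.$$
Subtracting constants, we may assume that all $\psi_j$ and $\chi_i$ have $P$-mean zero. Put $\delta_n:=2^{-n-1}$. The space $V_0$ is dense in the continuous functions of mean zero. Lemma B.1 therefore gives $v_n\in V_0$ with $\|v_n\|_\infty\le\delta_n/R_n$ such that every $\psi_j$ and every $\chi_i$ is a combination of the $v_n$ with summable coefficients.

The proof has four steps: we construct $\nu$, construct $S$, compute the derivatives, and identify the constraints.

**Step 1: the measure.** Start with the empty configuration, for which $\inf k=1>\delta_0$. At stage $n\ge1$ we are given a configuration with $\inf k>\delta_{n-1}$, and we do the following.

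1. Extend it with $b=0$, $R=R_n$ and the new function $v_n$. By (B.1), the kernel changes by at most $\delta_n$, so now $\inf k>\delta_n$.
2. Choose a clopen partition $\Pi_n$, refining the previous one and with cells of diameter at most $1/n$, such that all functions chosen so far are constant on its cells.
3. Apply Lemma B.4 with $\Pi_n$ and $\delta_n$.

Denote the resulting length, density, kernel and masses by $d_n$, $p_n$, $k_n$ and $M_n$. The densities are consistent, so they define $\nu\in\mathcal P(\mathbb R^{\mathbb N})$. Let $\mathcal G_n$ be the $\sigma$-algebra generated by the first $d_n$ coordinates.

The factor $1+b\sin Ny$ attached to coordinate $m$ lies within $2^{-m}$ of $1$. The product of these factors thus converges uniformly to a positive function, which is the density of $\nu$ with respect to the product of the laws $\rho_R\,dy$ used. The distances of these laws from $\gamma_1$ sum to at most $2$. By Theorem A.1, $\nu\sim\gamma_\infty$.

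**Step 2: the limiting point.** Let $A\subseteq K$ be clopen. The martingale $M_n(A)$ takes values in $[0,1]$, so it converges a.s. and in $L^1$ to some $M_\infty(A)$. For large $n$, the set $A$ is a union of cells of $\Pi_n$, and (B.2) gives
$$\mathbb E[M_n(A)(1-M_n(A))]\le\sum_{I\in\Pi_n,\ I\subseteq A}\mathbb E[M_n(I)(1-M_n(I))]\le3\delta_n .$$
Hence $M_\infty(A)\in\{0,1\}$ a.s.

There are only countably many clopen sets. So, almost surely, $M_\infty$ is a finitely additive $\{0,1\}$-valued probability on them. By compactness it is the Dirac mass at a point $S(x)$. This defines a Borel map $S$ with
$$M_n(A)=\mathbb E[\mathbf 1_A(S)\mid\mathcal G_n],\qquad S_\#\nu=P .$$
Consequently, for $I\in\Pi_n$,
$$\mathbb E|M_n(I)-\mathbf 1_I(S)|=2\,\mathbb E[M_n(I)(1-M_n(I))]\le6\delta_nP(I).\tag{B.3}$$

**Step 3: the derivatives.** Let $\sigma$ be any linear functional on the locally constant functions with $\sigma(1)=0$, not necessarily bounded. Write $\sigma(I):=\sigma(\mathbf 1_I)$, and set $h:=(\sigma(g_m))_m$. The logarithmic derivative of $p_n$ along the first $d_n$ coordinates of $h$ is
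$$\beta_n:=\sum_{m\le d_n}h_m\,\partial_m\log p_n=\sigma\bigl(k_n(x,\cdot)\bigr)=\sum_{I\in\Pi_n}\frac{\sigma(I)}{P(I)}M_n(I).$$
The sequence $(\beta_n)$ is a martingale, and $\int\partial_h\varphi\,d\nu=-\int\varphi\beta_n\,d\nu$ for $\mathcal G_n$-measurable $\varphi\in\mathcal F$. By Lemma 3.3,
$$\|h\|_\nu=\lim_n\|\beta_n\|_{L^1(\nu)} .$$
By the same lemma, $h\in D(\nu)$ if and only if $(\beta_n)$ converges in $L^1(\nu)$, and the limit is then $\beta_h$.

Put $f_n:=\sum_{I\in\Pi_n}\frac{\sigma(I)}{P(I)}\mathbf 1_I$. By (B.3),
$$\|\beta_n-f_n\circ S\|_{L^1(\nu)}\le6\delta_n\|f_n\|_{L^1(P)} .$$
The norms $\|f_n\|_{L^1(P)}=\sum_{I\in\Pi_n}|\sigma(I)|$ increase to the total variation $\|\sigma\|\in[0,\infty]$. Since $S_\#\nu=P$ and $\delta_n\to0$, it follows that
$$\|h\|_\nu=\|\sigma\| .\tag{B.4}$$

If this is finite, then $\sigma\in M_0(K)$ and $\beta_n-f_n\circ S\to0$ in $L^1(\nu)$. The martingale $(f_n)$ converges in $L^1(P)$ if and only if $\sigma\ll P$, and its limit is then $d\sigma/dP$. This proves (a).

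**Step 4: the constraints.** For $c\in\ell^1$, the series $\ell_c(x):=\sum_mc_mx_m$ converges absolutely $\gamma_\infty$-a.e., and so defines a measurable linear functional for $\nu$. For $\sigma\in M_0(K)$ we have
$$\ell_c(J\sigma)=\sigma\Bigl(\sum_mc_mg_m\Bigr).$$
Every $v_n$ is one of the $g_m$. Hence each $\chi_i$ and each $\psi_j$ has the form $\sum_mc_mg_m$ with $c\in\ell^1$. The sequences representing the $\chi_i$ give the functionals $\ell_i'$ required in (c).

For (b), take the countable family of functionals $\ell_c$ in which $c$ runs over

- one sequence representing each $\psi_j$, and
- a basis of the space of finitely supported sequences with $\sum_mc_mg_m=0$.

All these functionals vanish on $J(Z)$. Conversely, suppose that they vanish at some $h\in D_C(\nu)$. Then $g_m\mapsto h_m$ extends to a linear functional on the span of the $g_m$. This span lies in $V_0$, so the functional extends further to a linear functional $\sigma$ on all locally constant functions with $\sigma(1)=0$. By (B.4), $\sigma$ is bounded. Thus $\sigma\in M_0(K)$ and $h=J\sigma$. The constraints of the first kind now give $\sigma(\psi_j)=0$ for all $j$, so $\sigma\in Z$. ∎
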